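\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\pass}{\medskip\noindent}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Elongated Poisson-Voronoi cells by thinning]{Elongated Poisson-Voronoi cells through a thinning of Poisson lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the nuclei of a Poisson-Voronoi tessellation are confined to the lower half-plane, the cells that reach a large height $\la$ are long and thin. Calka, Demichel and Enriquez proved that a typical one converges after rescaling to a random convex set, the \emph{menhir}, and has about $\frac45\log\la$ vertices. We give a short proof of their theorem. For every $\la$, the rescaled bisecting lines of the cell are an independent thinning of a Poisson line process whose envelope is the menhir. With high probability, the cell and the menhir therefore share all but a small fraction of the edges of the cell. No comparison of Markov kernels and no expansion of the vertices is needed.
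\end{abstract}

\subjclass[2020]{Primary 60D05, 52A22; Secondary 60G55}
\keywords{Poisson-Voronoi tessellation; Poisson line process; Thinning; Lower envelope}

\maketitle

\section{Introduction}

\noindent In a locally finite set of points of the plane, called nuclei, the Voronoi cell of a nucleus consists of the locations for which it is a nearest one. For homogeneous Poisson nuclei, a cell with a large inradius is almost a disk, and its number of vertices is estimated in \cite{CS05}. The cell of a nucleus isolated in a large empty region is studied in \cite{CDE21}. The cells around it are stretched across the empty region. To describe them, Calka, Demichel and Enriquez \cite{CDE22} took that region to be a half-plane and found the limit shape and the number of vertices of a high cell. The purpose of this paper is to give a simpler proof of their result.

\pass Let $\bH=\R\times(0,\infty)$ and let $\cP$ be a Poisson point process of intensity $1$ in $\bH^c$. A Voronoi vertex $v\in\bH$ is equidistant from three nuclei, which we call $Z_-$, $Z_c$, $Z_+$ from left to right, and it is the highest point of the cell of $Z_c$. We write $\cC^{(\la)}$ for this cell under the Palm distribution of a vertex at $(0,\la)$, see Section \ref{sec:palm}, and $\cN(\cC^{(\la)})$ for its number of vertices. We set $F^{(\la)}(x,y)=(\la^{-1/3}x,\la^{-1}y)$. Throughout, the signs $-$ and $+$ refer to the left and right sides.

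\pass\textbf{The menhir $\cC^{(\infty)}$ of \cite{CDE22}.} It is built from the following independent variables: $G$ with law $\mathrm{Gamma}(\frac83,1)$; six uniform variables in $(-1,1)$, with order statistics $U_{(1)}<\dots<U_{(6)}$; an index $\varepsilon$ uniform in $\{3,4\}$; and, for $n\ge0$, variables $\beta_n^\pm$ with law $\mathrm{Beta}(2,2)$ and $\xi_n^\pm$ with law $\mathrm{Exp}(1)$.

\pass\textbf{1. The top.} Put $(\Theta_-,\Theta_c,\Theta_+)=(\frac32G)^{1/3}(U_{(1)},U_{(\varepsilon)},U_{(6)})$ and
\[
B_0^\pm=\tfrac12|\Theta_\pm-\Theta_c|,\qquad H_0^\pm=1,\qquad V_0^\pm=(-\Theta_c,1).
\]

\pass\textbf{2. The targets and the heights.} For $n\ge0$, put
\begin{equation}\label{eq:rec}
B_{n+1}^\pm=\beta_n^\pm B_n^\pm,\qquad \frac1{H_{n+1}^\pm}=\frac1{H_n^\pm}+\frac{3\,\xi_n^\pm}{2(B_n^\pm)^3}.
\end{equation}

\pass\textbf{3. The vertices.} Let $V_{n+1}^\pm$ be the point at height $H_{n+1}^\pm$ of the segment joining $V_n^\pm$ to the target $(\pm B_n^\pm,0)$, and write $V_n^\pm=(\pm X_n^\pm,H_n^\pm)$. The menhir is the closed convex hull of all the points $V_n^\pm$.

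\begin{theo}[{\cite[Theorem 1.1]{CDE22}}]\label{theo:main}\leavevmode

\noindent$(i)$ {\bf Scaling limit.} As $\la\to\infty$, $F^{(\la)}(\cC^{(\la)}-Z_c)$ converges in distribution to $\cC^{(\infty)}$ for the Hausdorff distance. Almost surely, $\cC^{(\infty)}$ is an apeirogon: its extreme points are the infinitely many vertices $V_n^\pm$ and their only accumulation point, the origin.

\pass$(ii)$ {\bf Behavior at the origin.} As $n\to\infty$, the ratios $H_n^-/(X_n^-)^3$ and $H_n^+/(X_n^+)^3$ converge in distribution to the same law on $(0,\infty)$, which has no atom.

\pass$(iii)$ {\bf Number of vertices.} As $\la\to\infty$, $\cN(\cC^{(\la)})/(\frac45\log\la)\to1$ in probability and in $L^1$.
\end{theo}

\noindent Note that $X_n^-$ is measured leftwards. Part $(ii)$ is written in \cite{CDE22} with signed abscissas, for which the two limits differ by a sign.

\pass The only earlier proof we know is that of \cite{CDE22}. It encodes each side of the cell by a Markov chain of triangles, computes the kernel of this chain for finite $\la$, and compares it in total variation with a limiting kernel on suitable good sets. The vertices are then recovered by Taylor expansions whose errors must be summed over about $\log\la$ steps. We replace all of this by the change of variables \eqref{eq:thin}. It shows that the bisecting lines of the cell have intensity $q\mu$, where $q\le1$ and $\mu$ does not depend on $\la$. The menhir is the envelope of the unthinned lines, so we only have to check that its first lines survive the thinning. A crude bound takes care of the other edges, including those below the axis.

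\pass Several ingredients are borrowed, and all are proved again below. The description of the top by order statistics and the variables $T_n$, $W_n$ of Lemma \ref{lem:perp}, treated by Letac's time reversal \cite{Let86}, come from \cite{CDE22}. Passing from a Voronoi cell to a dual convex hull problem is the method of \cite{CS05}. Independent Beta and exponential variables along a Poisson convex hull appear in the work of Nagaev \cite{Nag95} and Groeneboom \cite{Gro12}, who also deduces the growth of the slopes from them. Baccelli and Tran \cite{BT} obtain $\mathrm{Beta}(a,2)$ ratios for inhomogeneous intensities and use the duality with envelopes of lines; Proposition \ref{prop:env} is a version of these results with $a=2$. Confining Voronoi neighbors by means of nuclei in adjacent sectors is classical, see \cite{FZ96,BDH}.

\pass From the theory of Poisson processes we use the mapping and thinning theorems and Mecke's formula \cite[Chapters 4 and 5]{LP}. The latter says that if $\Pi$ is Poisson with diffuse $\sigma$-finite intensity $\nu$ and $h\ge0$ is measurable, then
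\[
\E\sum_{y_1,\dots,y_n\in\Pi\text{ distinct}}h(y_1,\dots,y_n,\Pi)=\int\E\,h(y_1,\dots,y_n,\Pi\cup\{y_1,\dots,y_n\})\,\nu^{\otimes n}(\dd y).
\]

\pass\textbf{Outline of the paper.} Section \ref{sec:lines} introduces line coordinates and uses them to find the law of the top of the cell. In Section \ref{sec:coupling} we realize the menhir as an envelope and couple it with the cell. Theorem \ref{theo:main} is deduced in Section \ref{sec:proofs}.

\section{A Poisson process of bisecting lines}\label{sec:lines}

\subsection{Coding a nucleus by a line}

Take $Z_c$ as the origin. Every point $z=(z_1,z_2)$ with $\pm z_1>0$ can be written in a unique way as
\begin{equation}\label{eq:code}
z=\frac{2a}{1+\sigma^2}(\pm1,-\sigma),\quad a>0,\ \sigma\in\R,\qquad\text{and then}\qquad \dd z=\frac{4a}{(1+\sigma^2)^2}\,\dd a\,\dd\sigma .
\end{equation}
The half-plane $\{p:2\langle p,z\rangle\le|z|^2\}$ of points closer to $Z_c$ than to $z$ is $\{\pm p_1\le a+\sigma p_2\}$.

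Let $\La\ge\la$ be the height of the top vertex above $Z_c$, and let $\kappa=\la^{1/3}/\La\le\la^{-2/3}$. We rescale by
\[
p=(\la^{1/3}x,\La t),\qquad a=\la^{1/3}b,\qquad\sigma=\kappa s .
\]
The half-plane becomes $\{\pm x\le\ell(t)\}$ with $\ell(t)=b+st$. We identify the \emph{line} $\ell$ with the pair $(b,s)$. On each side, \eqref{eq:code} now reads
\begin{equation}\label{eq:thin}
\dd z=q(s)\,\mu(\dd b,\dd s),\qquad \mu(\dd b,\dd s)=4b\,\dd b\,\dd s,\qquad q(s)=\frac{\la/\La}{(1+\kappa^2s^2)^2}\le1 .
\end{equation}

\subsection{The process seen from a vertex at height $\la$}\label{sec:palm}

By Mecke's formula, summing over the Voronoi vertices $v\in\bH$ gives
\[
\E\sum_v h(v,\cP)=\int e^{-|D\cap\bH^c|}\,\E\,h\big(v,(\cP\setminus D)\cup\{z_-,z_c,z_+\}\big)\,\dd z_-\,\dd z_c\,\dd z_+ .
\]
The integral is over the triples of $\bH^c$, ordered from left to right, whose open circumdisk $D$ has its center $v$ in $\bH$. As in \cite{CDE22}, the Palm distribution is obtained by taking $v$ as an integration variable, freezing it at $(0,\la)$ and normalizing. In particular, given the triple, the other nuclei form a Poisson process of intensity $1$ in $\bH^c\setminus D$.

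Write $v-z_c=(u,\La)$ and let $(a_\pm,\sigma_\pm)$ be the coordinates \eqref{eq:code} of $z_\pm-z_c$. Both bisectors contain $v$, so $\sigma_\pm=(\pm u-a_\pm)/\La$ and $\dd\sigma_-\dd\sigma_+=(a_-+a_+)\La^{-3}\,\dd u\,\dd\La$. Hence
\[
\dd z_-\,\dd z_c\,\dd z_+=\frac{16\,a_-a_+(a_-+a_+)}{\La^3(1+\sigma_-^2)^2(1+\sigma_+^2)^2}\,\dd a_-\,\dd a_+\,\dd u\,\dd\La\,\dd v .
\]
Now fix $v=(0,\la)$. Put $u=\la^{1/3}x_0$ and $a_\pm=\la^{1/3}b_\pm$, and let $2\la^{1/3}w$ be the length of the chord that $D$ cuts on the horizontal axis. The rescaled top vertex is $(x_0,1)$, the two rescaled bisectors have slopes $s_\pm=\pm x_0-b_\pm$, and
\begin{equation}\label{eq:La}
\La^2=\la^2+\la^{2/3}(w^2-x_0^2).
\end{equation}
Since $\La\,\dd\La=\la^{2/3}w\,\dd w$ for fixed $x_0$, the \emph{top} $I^{(\la)}=(w,x_0,b_-,b_+)$ has a density proportional to
\[
g_\la=w\,b_-b_+(b_-+b_+)\,(\la/\La)^2q(s_-)q(s_+)\,e^{-A_\la(w)}\,\mathbf 1_{E_\la}.
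\]
Here $E_\la$ is the set where $w,b_\pm>0$ and the three nuclei lie below the axis, and
\[
A_\la(w)=|D\cap\bH^c|=\int_{-w}^w\frac{w^2-y^2}{1+\sqrt{1+\la^{-4/3}(w^2-y^2)}}\,\dd y .
\]

\subsection{The limit of the top}

\begin{prop}\label{prop:top}
As $\la\to\infty$, the law of $I^{(\la)}$ converges in total variation to that of $I=\big((\frac32G)^{1/3},-\Theta_c,B_0^-,B_0^+\big)$, and every moment of $w$ stays bounded.
\end{prop}

\begin{proof}
Put $\theta_c=-x_0$ and $\theta_\pm=\theta_c\pm2b_\pm$. Pointwise, $\La/\la\to1$, $q\to1$ and $A_\la(w)\to\frac23w^3$. By \eqref{eq:La} and \eqref{eq:code}, the depths of $z_c$ and $z_\pm$ below the axis, multiplied by $\la^{1/3}$, tend to
\[
\tfrac12(w^2-\theta_c^2)\qquad\text{and}\qquad\tfrac12(w^2-\theta_c^2)+2b_\pm s_\pm=\tfrac12(w^2-\theta_\pm^2).
\]
So $g_\la$ converges almost everywhere to a constant multiple of
\begin{equation}\label{eq:limdens}
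w\,e^{-\frac23w^3}(\theta_c-\theta_-)(\theta_+-\theta_c)(\theta_+-\theta_-)\,\mathbf 1_{\{-w<\theta_-<\theta_c<\theta_+<w\}}.
\end{equation}

Let $\la\ge1$. On $E_\la$ we have $|x_0|\le w$ and $1\le\La/\la\le1+w$. Each bisector joins $v$ to a point of $D\cap\bH^c$, so it crosses the axis inside $D$. This gives $|\sigma_\pm|\le\la^{-2/3}w$, hence $|s_\pm|\le w(1+w)$ and $b_\pm\le w(2+w)$. Moreover $A_\la(w)\ge w^3/(2+w)$. Thus, for every $k\ge0$, the functions $w^kg_\la$ are dominated by one integrable function. Dominated convergence yields the bound on the moments and the convergence in total variation to the law with density proportional to \eqref{eq:limdens}.

Under this law, $w$ has density proportional to $w^7e^{-\frac23w^3}$, so $\frac23w^3$ is $\mathrm{Gamma}(\frac83,1)$. It is independent of $(y_1,y_2,y_3)=(\theta_-,\theta_c,\theta_+)/w$, whose density on $\{-1<y_1<y_2<y_3<1\}$ is proportional to
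\[
(y_2-y_1)(y_3-y_2)(y_3-y_1)=(y_2-y_1)(y_3-y_2)^2+(y_2-y_1)^2(y_3-y_2).
\]
Up to the same constant, these two terms are the densities of $(U_{(1)},U_{(3)},U_{(6)})$ and $(U_{(1)},U_{(4)},U_{(6)})$.
\end{proof}

\section{Coupling with the menhir by thinning}\label{sec:coupling}

\noindent We omit the sign $\pm$ when only one side is involved.

\subsection{The supporting lines of the menhir}

Let $L_n(t)=B_n+S_nt$ be the line such that $L_n(H_n)=X_n$. By construction, $L_n(H_{n+1})=X_{n+1}=L_{n+1}(H_{n+1})$. Since $B_{n+1}<B_n$, the slopes $S_n$ increase strictly, and $L_{n+1}\le L_n$ exactly on $(-\infty,H_{n+1}]$. Therefore the concave function $f=\inf_nL_n$ equals $L_n$ on $[H_{n+1},H_n]$.

\begin{lem}\label{lem:perp}
Let $T_n=B_n^3/H_n$ and $W_n=B_n^2X_n/H_n$. Then $(T_n,W_n)$ converges in distribution to $(T,W)$, where
\[
T=\frac32\sum_{k\ge0}\xi_k(\beta_0\cdots\beta_k)^3,\qquad W=\frac32\sum_{k\ge0}\xi_k(\beta_0\cdots\beta_k)^2 .
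\]
Moreover $S_n\to\infty$ almost surely, and $\frac1n\log S_n\to\frac53$ in probability.
\end{lem}

\begin{proof}
Since $X_k$ and $X_{k+1}$ are values of $L_k$, \eqref{eq:rec} gives
\[
\frac{X_{k+1}}{H_{k+1}}-\frac{X_k}{H_k}=B_k\Big(\frac1{H_{k+1}}-\frac1{H_k}\Big)=\frac{3\xi_k}{2B_k^2}.
\]
Summing this identity and \eqref{eq:rec} over $k<n$, we get
\[
T_n=B_n^3+\frac32\sum_{k<n}\xi_k(\beta_k\cdots\beta_{n-1})^3,\qquad W_n=X_0B_n^2+\frac32\sum_{k<n}\xi_k(\beta_k\cdots\beta_{n-1})^2 .
\]
By the law of large numbers, $\frac1n\log B_n\to\int_0^16y(1-y)\log y\,\dd y=-\frac56$ almost surely, so the first terms tend to $0$. Reversing the order of the iid pairs $(\beta_k,\xi_k)_{k<n}$ turns the two sums into partial sums of $T$ and $W$, which have finite means. This proves the first claim.

Next, $B_n^2S_n=W_n-T_n$ converges in distribution to $W-T\in(0,\infty)$. Hence $S_n>0$ with probability tending to $1$, and $\frac1n\log S_n\to2\cdot\frac56$ in probability. As $S_n$ increases, it tends to infinity almost surely.
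\end{proof}

\begin{lem}\label{lem:poly}
Let $Q_n=\{(x,t):-L_k^-(t)\le x\le L_k^+(t)\text{ for all }k\le n\}$. Almost surely,
\begin{equation}\label{eq:slices}
\cC^{(\infty)}=\{(x,t):0\le t\le1,\ -f^-(t)\le x\le f^+(t)\},
\end{equation}
this set is an apeirogon as described in Theorem \ref{theo:main} $(i)$, and $Q_n\to\cC^{(\infty)}$ for the Hausdorff distance.
\end{lem}

\begin{proof}
We have $B_n\to0$, and $H_n\to0$ by \eqref{eq:rec}. For fixed $k$ and large $n$ we have $0\le X_n\le L_k(H_n)$, and the last quantity tends to $B_k$. So $V_n^\pm\to0$.

The function $f^-+f^+$ is concave and vanishes at $0$ and $1$, so it is nonnegative on $[0,1]$. It equals $-\infty$ for $t<0$, because $S_n\to\infty$. For $t>1$ it is at most $L_0^-(t)+L_0^+(t)=(B_0^-+B_0^+)(1-t)<0$. Hence $\bigcap_nQ_n$ is the right-hand side of \eqref{eq:slices}. This closed convex set is bounded by the two polygonal lines $(V_n^\pm)_n$, which end at the origin, so it equals $\cC^{(\infty)}$. Each $V_n^\pm$ lies on two distinct supporting lines and is therefore a vertex. Finally, the sets $Q_n$ decrease and are compact as soon as $S_n^\pm>0$, so they converge to their intersection.
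\end{proof}

\subsection{The menhir as a Poisson envelope}

Given $I$, let $\Pi^-$ and $\Pi^+$ be independent Poisson processes of lines, where $\Pi^\pm$ has intensity $\mu$ on
\[
\{(b,s):b>0,\ b+s\ge X_0^\pm\}.
\]

\begin{prop}\label{prop:env}
The menhir can be constructed from $(I,\Pi^-,\Pi^+)$ in such a way that, almost surely, $L_n^\pm\in\Pi^\pm$ for all $n\ge1$ and $\ell\ge f^\pm$ on $[0,1]$ for all $\ell\in\Pi^\pm$.
\end{prop}

\begin{proof}
We condition on $I$ and treat one side. Say that $(b',s')$ \emph{undercuts} $(b,s)$ at height $h>0$ if $b'<b$ and the two lines meet at $t=h$. Then $s'=s+(b-b')/h$, so that in the coordinates $(b',h)$
\begin{equation}\label{eq:under}
\mu(\dd b',\dd s')=4b'(b-b')h^{-2}\,\dd b'\,\dd h .
\end{equation}
Put $\ell_0=L_0$ and $h_0=1$. Call $(\ell_1,\dots,\ell_n)$ a \emph{chain} if each $\ell_k$ undercuts $\ell_{k-1}$ at a height $h_k<h_{k-1}$, and let $b_k$ be the intercept of $\ell_k$. The function $f_n=\min_{k\le n}\ell_k$ equals $\ell_k$ on $[h_{k+1},h_k]$. For $0\le k<n$, let $\cR_k$ be the set of lines undercutting $\ell_k$ at a height in $(h_{k+1},h_k]$. By \eqref{eq:under},
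\[
\mu(\cR_k)=\tfrac23b_k^3\big(h_{k+1}^{-1}-h_k^{-1}\big).
\]

The sets $\cR_k$ form a partition of the set of lines $\ell$ that satisfy $\ell(1)\ge X_0$ and pass strictly below $f_n$ somewhere on $[h_n,1]$. Indeed, for such a line put $h=\sup\{t\le1:\ell(t)<f_n(t)\}$. Then $h\in(h_{k+1},h_k]$ for exactly one $k$, and $\ell$ undercuts $\ell_k$ at $h$. Conversely, if $\ell$ undercuts $\ell_k$ at $h\in(h_{k+1},h_k]$, then $\ell\ge\ell_k\ge f_n$ on $[h,1]$ and $\ell<f_n$ just below $h$, so $h$ is this supremum.

Call the chain \emph{free} if $\Pi$ has no line in $\bigcup_k\cR_k$; the lines of the chain itself are never in this set. For a free chain made of lines of $\Pi$, the function $f_n$ is the lower envelope of $\Pi\cup\{L_0\}$ on $[h_n,1]$, and $h_1,\dots,h_n$ are the first $n$ breakpoints of that envelope below $1$. Almost surely no three lines are concurrent, so $\Pi$ contains at most one free chain of length $n$. By Mecke's formula and \eqref{eq:under}, the intensity measure of such chains is
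\[
\prod_{k=0}^{n-1}4b_{k+1}(b_k-b_{k+1})h_{k+1}^{-2}\,e^{-\mu(\cR_k)}\,\dd b_{k+1}\,\dd h_{k+1}
=\prod_{k=0}^{n-1}6\beta_k(1-\beta_k)\,e^{-\xi_k}\,\dd\beta_k\,\dd\xi_k ,
\]
where we have set $\beta_k=b_{k+1}/b_k\in(0,1)$ and $\xi_k=\mu(\cR_k)\in(0,\infty)$. This is a probability measure. So the free chain of length $n$ exists almost surely, and its variables $\beta_k$, $\xi_k$ are independent with laws $\mathrm{Beta}(2,2)$ and $\mathrm{Exp}(1)$, whatever the value of $I$. By uniqueness, these chains extend one another as $n$ grows. The pairs $(b_k,h_k)$ satisfy \eqref{eq:rec}, so the menhir built from these variables has $L_k=\ell_k$. Freeness for every $n$ gives $\ell\ge f$ on $(0,1]$ for all $\ell\in\Pi$, and $\ell(0)>0=f(0)$.
\end{proof}

\subsection{The cell as a thinning}

By Proposition \ref{prop:top}, we can choose $I^{(\la)}$ so that $\P[I^{(\la)}=I]\to1$, with $I^{(\la)}$ independent of $(\Pi^-,\Pi^+)$ given $I$. On the event $\{I^{(\la)}=I\}$, the lines of $Z_\pm$ are $L_0^\pm$, and we produce the other nuclei as follows. Each line $(b,s)\in\Pi^\pm$ encodes a point through \eqref{eq:code}. We discard the line if this point is above the axis, and otherwise keep it with probability $q(s)$, independently of the others.

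A point is outside $D$ exactly when its half-plane contains the top vertex, that is, when $b+s\ge\pm x_0=X_0^\pm$. So by \eqref{eq:thin} the kept lines encode a Poisson process of intensity $1$ in $\bH^c\setminus D$, as required. On $\{I^{(\la)}\ne I\}$ we draw such a process afresh. This realizes $\cC^{(\la)}$, and we denote by $K^{(\la)}$ its image in the coordinates $(x,t)$.

\begin{prop}\label{prop:coupling}
Let $\delta\in(0,\frac25)$ and $n=\lfloor(\frac25-\delta)\log\la\rfloor$. With probability tending to $1$ as $\la\to\infty$,
\begin{equation}\label{eq:sandwich}
I^{(\la)}=I\qquad\text{and}\qquad\cC^{(\infty)}\subset K^{(\la)}\subset Q_n .
\end{equation}
\end{prop}

\begin{proof}
We work on $\{I^{(\la)}=I\}$. The first inclusion follows from Proposition \ref{prop:env} and \eqref{eq:slices}. The second one holds if the lines $L_1^\pm,\dots,L_n^\pm$ are all kept. By Lemma \ref{lem:perp},
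\begin{equation}\label{eq:slope}
\frac{\log S_n}{\log\la}\longrightarrow\frac23-\frac53\delta\quad\text{in probability.}
\end{equation}
Since $S_0\le S_k\le S_n$, with probability tending to $1$ we have $|\kappa S_k|\le\la^{-\delta}\le1$ for all $k\le n$ and on both sides. Assume this is the case.

The point encoded by $L_k$ lies at the signed depth $2\la^{1/3}B_k\psi(\kappa S_k)$ below $Z_c$, where $\psi(\sigma)=\sigma/(1+\sigma^2)$ increases on $[-1,1]$. If $S_k\ge0$, this point is at least as low as $Z_c$. If $S_k<0$, it is at least as low as $Z_\pm$, because $B_k\le B_0$ and $S_k\ge S_0$. In both cases it is below the axis. By \eqref{eq:thin} and \eqref{eq:La}, the line $L_k$ is thus discarded with conditional probability
\[
1-q(S_k)\le(1-\la/\La)+2\kappa^2S_k^2\le w^2\la^{-4/3}+2\la^{-2\delta}.
\]
A union bound over the $2n\le\log\la$ lines completes the proof.
\end{proof}

\section{Proof of the theorem}\label{sec:proofs}

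\subsection{Part (i): the limit shape}

By Proposition \ref{prop:coupling} and Lemma \ref{lem:poly}, the Hausdorff distance between $K^{(\la)}$ and $\cC^{(\infty)}$ tends to $0$ in probability. The set $F^{(\la)}(\cC^{(\la)}-Z_c)$ is the image of $K^{(\la)}$ under $(x,t)\mapsto(x,t\La/\la)$, and $\La/\la\to1$ in probability by \eqref{eq:La}. This proves the convergence. The description of $\cC^{(\infty)}$ is in Lemma \ref{lem:poly}.\qed

\subsection{Part (ii): the behavior at the origin}

On either side, $H_n/X_n^3=T_n^2/W_n^3$ converges in distribution to $T^2/W^3\in(0,\infty)$ by Lemma \ref{lem:perp}. Given all the variables except $\xi_0$, both $T$ and $W$ are affine functions of $\xi_0$ with positive coefficients. So $T^2/W^3$ is a non-constant rational function of $\xi_0$. It takes each value finitely many times, and its law therefore has no atom.\qed

\subsection{Part (iii): the number of vertices}

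The cell has as many vertices as \emph{neighbors}, that is, nuclei whose bisector with $Z_c$ carries an edge. The coupling accounts for most of them, and we need a rough bound for the others.

We return to unscaled coordinates with origin $Z_c$, and let $v$ be the top vertex. Seen from $v$, the nuclei $Z_-,Z_c,Z_+$ make angles $\varphi_-<\varphi_c<\varphi_+$ with the downward vertical. These angles lie in $(-\gamma,\gamma)$, where $\gamma=\arctan(w\la^{-2/3})<\frac\pi2$. Consider the wedge
\[
\Gamma=\{z:z_2<0,\ \langle z,v\rangle<0\},
\]
whose opening is $\omega=\pi-|\varphi_c|\in(\frac\pi2,\pi]$. It lies below the axis and misses $D$, so given the top, the nuclei in $\Gamma$ form a Poisson process of intensity $1$. Each side of $\Gamma$ is within an angle $\gamma$ of the horizontal. The ray through $Z_\pm$ lies above the corresponding side and makes with it the angle $\frac12(|\varphi_c|\pm\varphi_\pm)<\gamma$.

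Let $N(\alpha)$ be the number of neighbors in $\Gamma$ whose direction makes an angle larger than $\alpha$ with both sides of $\Gamma$.

\begin{lem}\label{lem:sectors}
There is a constant $C$ such that, for all large $\la$ and all $\alpha\in(0,\frac12]$,
\[
\E N(\alpha)\le C\log(1/\alpha)\qquad\text{and}\qquad\|\cN(\cC^{(\la)})\|_{L^2}\le C\log\la .
\]
\end{lem}

\begin{proof}
Let $z',z''$ be two nuclei spanning a cone of opening at most $\frac{2\pi}3$, and let $z$ be a neighbor in this cone. The unit vectors in their directions satisfy $e=c'e'+c''e''$ with $c',c''\ge0$. Projecting on the axis of the cone gives $c'+c''\le2$. If $p$ is a point of the edge associated with $z$, then
\[
|z|=2\langle p,e\rangle\le c'|z'|+c''|z''|\le2\max(|z'|,|z''|).
\]

Now condition on the top. Suppose that the cone of $z',z''$ contains a fixed sector $\Sigma$ of opening $\theta$, and that $(z',z'')$ is independent of the Poisson nuclei in $\Sigma$. Given $(z',z'')$, the number $N_\Sigma$ of these nuclei that are neighbors is then dominated by a Poisson variable of mean $2\theta(|z'|^2+|z''|^2)$. Hence
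\begin{equation}\label{eq:sector}
\|N_\Sigma\|_{L^2}\le1+2\theta\,\big\||z'|^2+|z''|^2\big\|_{L^2}.
\end{equation}
If $z'$ is the nucleus closest to the origin in a sector of $\Gamma$ of opening $\theta'$, then $\frac12\theta'|z'|^2$ is $\mathrm{Exp}(1)$, so that $\||z'|^2\|_{L^2}\le3/\theta'$.

Cut $\Gamma$ into the sectors $\Gamma_k^\pm$, $k\ge1$, where $\Gamma_k^\pm$ consists of the directions making an angle in $(2^{-k-1}\omega,2^{-k}\omega]$ with the right or left side. Each sector lies between two others that are at least half as wide, and the three together span at most $\frac58\omega<\frac{2\pi}3$. Taking for $z'$ and $z''$ the closest nuclei in these two sectors, we get $\|N_{\Gamma_k^\pm}\|_{L^2}\le25$ from \eqref{eq:sector}. Only the sectors with $k\le\log_2(\pi/\alpha)$ contribute to $N(\alpha)$, which proves the first bound.

For the second one, choose $m$ with $\frac12\la^{-2/3}<2^{-m}\le\la^{-2/3}$; we have $m\ge3$ for large $\la$. Let $\Delta^\pm$ be the sector between the ray through $Z_\pm$ and $\Gamma_m^\pm$. The edges of $Z_-$ and $Z_+$ are adjacent, so every other neighbor lies in $\Delta^\pm$ or in some $\Gamma_k^\pm$ with $k\le m$. We apply \eqref{eq:sector} to $\Delta^\pm$, whose opening is at most $(w+2)\la^{-2/3}$. We take $z'=Z_\pm$, so that $|z'|\le2\la^{1/3}w$, and for $z''$ the closest nucleus in $\Gamma_m^\pm$, whose opening is at least $\frac13\la^{-2/3}$. These two nuclei span at most $\gamma+\frac\pi8<\frac{2\pi}3$, so
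\[
\|N_{\Delta^\pm}\|_{L^2}\le1+2(w+2)(4w^2+9).
\]
Given the top, the $L^2$ norm of $\cN(\cC^{(\la)})$ is thus at most $4+50m+4(w+2)(4w^2+9)$. We conclude with the moment bound of Proposition \ref{prop:top}.
\end{proof}

\noindent Fix $\delta$ and $n$ as in Proposition \ref{prop:coupling}. When \eqref{eq:sandwich} holds, the segments $[V_k^\pm,V_{k+1}^\pm]$ with $k\le n$ belong to $\cC^{(\infty)}$ and to the boundary of $Q_n$. So the lines $L_n^-,\dots,L_0^-,L_0^+,\dots,L_n^+$ carry $2n+2$ consecutive edges of $K^{(\la)}$. The direction of a neighbor is the outer normal of its edge. Hence all remaining neighbors lie in the lower sector between the nuclei of $L_n^-$ and $L_n^+$.

These two nuclei point at the angles $\arctan(\kappa S_n^\pm)$ below the horizontal. By \eqref{eq:slope}, these angles are $\la^{-\frac53\delta+o(1)}$ in probability, whereas $\gamma\le w\la^{-2/3}$ and $\frac53\delta<\frac23$. So there is an event $\Omega_\la$, of probability tending to $1$, on which all remaining neighbors are counted by $N(\la^{-2\delta})$. On this event,
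\[
2n+2\le\cN(\cC^{(\la)})\le2n+2+N(\la^{-2\delta}).
\]
We apply the first bound of Lemma \ref{lem:sectors} on $\Omega_\la$, and the second one with the Cauchy--Schwarz inequality on its complement. For large $\la$ this gives
\[
\E\Big|\frac{\cN(\cC^{(\la)})}{\log\la}-\frac45\Big|\le2\delta+\frac2{\log\la}+2C\delta+(C+1)\,\P[\Omega_\la^c]^{1/2}.
\]
Letting $\la\to\infty$ and then $\delta\to0$ proves the convergence in $L^1$, and hence in probability.\qed

\begin{thebibliography}{99}

\bibitem{BT} F.~Baccelli and N.~M. Tran. Zeros of random tropical polynomials, random polytopes and stick-breaking. arXiv:1403.7829, 2014.

\bibitem{BDH} N.~Broutin, O.~Devillers and R.~Hemsley. Efficiently navigating a random Delaunay triangulation. arXiv:1402.6148, 2014.

\bibitem{CDE21} P.~Calka, Y.~Demichel and N.~Enriquez. Large planar Poisson--Voronoi cells containing a given convex body. \emph{Ann. H. Lebesgue}, 4:711--757, 2021.

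\bibitem{CDE22} P.~Calka, Y.~Demichel and N.~Enriquez. Elongated Poisson-Voronoi cells in an empty half-plane. arXiv:2203.10806, 2022.

\bibitem{CS05} P.~Calka and T.~Schreiber. Limit theorems for the typical Poisson--Voronoi cell and the Crofton cell with a large inradius. \emph{Ann. Probab.}, 33(4):1625--1642, 2005.

\bibitem{FZ96} S.~G. Foss and S.~A. Zuyev. On a Voronoi aggregative process related to a bivariate Poisson process. \emph{Adv. in Appl. Probab.}, 28:965--981, 1996.

\bibitem{Gro12} P.~Groeneboom. Convex hulls of uniform samples from a convex polygon. \emph{Adv. in Appl. Probab.}, 44:330--342, 2012. arXiv:1109.3118.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Let86} G.~Letac. A contraction principle for certain Markov chains and its applications. In \emph{Random Matrices and Their Applications}, Contemp. Math. 50, pages 263--273. Amer. Math. Soc., 1986.

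\bibitem{Nag95} A.~V. Nagaev. Some properties of convex hulls generated by homogeneous Poisson point processes in an unbounded convex domain. \emph{Ann. Inst. Statist. Math.}, 47:21--29, 1995.

\end{thebibliography}

\end{document}
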